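\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{{\mathbb Z}}
\numberwithin{equation}{section}

\begin{document}
\title[The inhomogeneous Lambda-determinant]
{The inhomogeneous Lambda-determinant from ordinary condensation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Di Francesco's expansion of the inhomogeneous
Lambda-determinant over alternating sign matrices. The six vertex weights in
this expansion are the six minors of a $2\times 2$ matrix, and the recursion
defining the Lambda-determinant is the ordinary Desnanot--Jacobi identity,
applied to a product of such matrices.
\end{abstract}

\maketitle
\tableofcontents

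\section{Introduction}

By inserting a parameter into Dodgson's condensation rule \cite{DOD}, Robbins
and Rumsey \cite{RR} obtained a deformation of the determinant whose expansion
runs over Alternating Sign Matrices (ASM) instead of permutations. Di Francesco
\cite{DF} extended their formula to two sequences of parameters, attached to the
diagonals and the anti-diagonals of the matrix.

His result is stated in terms of the Six Vertex (6V) model. Take an $n\times n$
grid, with vertices $(i,j)$ indexed like matrix entries, and call $W,S,N,E$ the
four edges at a vertex. A configuration is an orientation of all edges, the $4n$
external ones included, that obeys the \emph{ice rule}: two arrows enter and two
arrows leave each vertex. We call an edge \emph{occupied} if it points right or
up. The six types of vertices, named as in \cite{DF}, are
\begin{equation}\label{types}
\begin{array}{c|cccccc}
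\text{type} & a_1 & a_2 & b_1 & b_2 & c_1 & c_2\\ \hline
\text{occupied edges} & W,S,N,E & \text{none} & W,E & S,N & W,N & S,E\\
\text{ASM entry} & 0&0&0&0&1&-1
\end{array}
\end{equation}
Under Domain Wall Boundary Conditions (DWBC), the external arrows enter the grid
on the left and right sides, and leave it at the top and bottom. The last line
of \eqref{types} then gives the usual bijection between $n\times n$ ASMs $B$ and
6V-DWBC configurations ${\mathcal C}(B)$, see \cite{KUP}.

For a matrix $A$, let $A_{i_1,\dots,i_k}^{j_1,\dots,j_k}$ be what remains when
rows $i_1,\dots,i_k$ and columns $j_1,\dots,j_k$ are deleted. For a sequence
$\lambda=(\lambda_a)_{a\in\Z}$, set $(s\lambda)_a=\lambda_{a+1}$.

\begin{defn}\label{def}
Let $A=(a_{i,j})$ be an $n\times n$ matrix and $\lambda,\mu$ two sequences, all
with entries in a field. The generalized Lambda-determinant $|A|_{\lambda,\mu}$
is $1$ for $n=0$, is $a_{1,1}$ for $n=1$, and for $n\geq 2$ is
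\begin{equation}\label{rec}
|A|_{\lambda,\mu}=
\frac{\mu_0\,|A_1^1|_{\lambda,s\mu}\,|A_n^n|_{\lambda,s^{-1}\mu}
+\lambda_0\,|A_1^n|_{s^{-1}\lambda,\mu}\,|A_n^1|_{s\lambda,\mu}}
{|A_{1,n}^{1,n}|_{\lambda,\mu}}\,.
\end{equation}
\end{defn}

Equivalently, $|A|_{\lambda,\mu}=T_{0,0,n}$, where $T$ solves the $T$-system
\begin{equation}\label{tsys}
T_{p,q,k+1}T_{p,q,k-1}=\mu_q\,T_{p,q+1,k}T_{p,q-1,k}
+\lambda_p\,T_{p+1,q,k}T_{p-1,q,k}
\end{equation}
with $T_{p,q,0}=1$ and $T_{j-i,\,i+j-n-1,\,1}=a_{i,j}$. Indeed, $T_{p,q,k}$ is
then $|A'|_{s^p\lambda,s^q\mu}$, where $A'$ is the connected $k\times k$
submatrix whose center $(x,y)$ satisfies $y-x=p$ and $x+y-n-1=q$.
This $T_{0,0,n}$ is the quantity computed in \cite{DF}.\footnote{In the arXiv
text of \cite[Definition 1.1]{DF}, both sequences are shifted in all four
factors of the numerator. This is a misprint. For $n=3$ it would give the
monomial $a_{1,2}a_{2,1}a_{2,3}a_{3,2}/a_{2,2}$ the coefficient
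$\mu_0\lambda_1\lambda_{-1}+\lambda_0\mu_1\mu_{-1}$, whereas the main theorem
and Example 3.3 of \cite{DF} both give $\lambda_0\mu_0(\lambda_0+\mu_0)$. The
shifts in \eqref{rec} are those of \cite[Lemma 3.2]{DF}, on which the rest of
that paper is based.}
The purpose of this note is a short proof of the following:

\begin{thm}[{\cite[Theorem 1.2]{DF}}]\label{main}
Whenever the recursion \eqref{rec} meets no division by zero,
\begin{equation}\label{formula}
|A|_{\lambda,\mu}=\sum_{B}\ \prod_{i,j=1}^n (a_{i,j})^{b_{i,j}}\times
\begin{cases}
\lambda_{j-i} & \text{if }{\mathcal C}(B)_{i,j}=a_1,\\
\mu_{i+j-n-1} & \text{if }{\mathcal C}(B)_{i,j}=b_1,\\
\lambda_{j-i}+\mu_{i+j-n-1} & \text{if }{\mathcal C}(B)_{i,j}=c_2,\\
1&\text{otherwise,}
\end{cases}
\end{equation}
where $B=(b_{i,j})$ runs over the $n\times n$ ASMs.
\end{thm}

The earlier routes to this formula pass through a second combinatorial model:
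non-intersecting paths on a network \cite{DF}, interlacing pairs of ASMs
\cite{RR,LAN}, or perfect matchings of the Aztec diamond \cite{KUO,SPE,KRR}.
We check directly that the right-hand side of \eqref{formula} obeys \eqref{rec},
using only the Cauchy--Binet and Desnanot--Jacobi identities. The overall scheme,
changing four boundary edges and discarding what is then frozen, is borrowed from
Kuo \cite{KUO}. The determinantal nature of free fermion 6V models is also well
known. Both debts are detailed in Section \ref{compare}.

In Section \ref{secminor} we show that the 6V partition functions of the grid,
for all boundary conditions at once, are the minors of a single matrix $G$. In
Section \ref{secproof} we recognize the six terms of \eqref{rec} among these
minors, which proves Theorem \ref{main}. Section \ref{secdisc} contains an
example and a comparison with previous proofs.

\section{The 6V model as a product of matrices}\label{secminor}

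\subsection{Two classical identities}

We write $[p,q]=\{p,p+1,\dots,q\}$, and $\Delta_{I,J}(M)$ for the minor of $M$
with row set $I$ and column set $J$, both taken in increasing order. The empty
minor is $1$. The Cauchy--Binet formula states that
\begin{equation}\label{CB}
\Delta_{I,J}(MM')=\sum_{L:\ |L|=|I|}\Delta_{I,L}(M)\,\Delta_{L,J}(M').
\end{equation}
The Desnanot--Jacobi identity \cite[Chapter 3]{BRE} states that
$|H|\,|H_{1,m}^{1,m}|=|H_1^1|\,|H_m^m|-|H_1^m|\,|H_m^1|$ for any $m\times m$
matrix $H$, $m\geq 2$, where the bars denote ordinary determinants. Let us apply
it after moving column $m-1$ of $H$ to the front. Each of the three products
acquires the same sign $(-1)^{m-2}$, so that
\begin{equation}\label{DJ}
|H|\,|H_{1,m}^{m-1,m}|=|H_1^{m-1}|\,|H_m^m|-|H_1^m|\,|H_m^{m-1}|.
\end{equation}

\subsection{Vertex weights as minors}

Until Section \ref{secend}, each vertex $v=(i,j)$ carries its own three
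indeterminates $a_v,\lambda_v,\mu_v$. Consider the matrix
\[
g_v=\begin{pmatrix} a_v&\mu_v\\ 1&(\lambda_v+\mu_v)/a_v\end{pmatrix},
\qquad \det g_v=\lambda_v,
\]
with rows indexed by $W,S$ and columns by $N,E$. The ice rule says that as many
of $W,S$ as of $N,E$ are occupied. The occupied edges at $v$ therefore select a
minor of $g_v$, which we take as the \emph{weight} of $v$. From \eqref{types} we
read
\begin{equation}\label{weights}
\begin{array}{c|cccccc}
\text{type} & a_1 & a_2 & b_1 & b_2 & c_1 & c_2\\ \hline
\text{weight} & \lambda_v&1&\mu_v&1&a_v&(\lambda_v+\mu_v)/a_v
\end{array}
\end{equation}
These are the weights in \eqref{formula} when $\lambda_{i,j}=\lambda_{j-i}$ and
$\mu_{i,j}=\mu_{i+j-n-1}$. The weight of a configuration is the product of the
weights of its vertices.

\subsection{Partition functions as minors}

Give the label $i+j-1$ to the edges $W,N$ of the vertex $(i,j)$, and the label
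$i+j$ to its edges $S,E$. Neighboring vertices agree on the label of their common
edge. The external edges of row $i$ are labeled $i$ (left) and $n+i$ (right), and
those of column $j$ are labeled $j$ (top) and $n+j$ (bottom).

For $v=(i,j)$, let $G_v$ be the $2n\times 2n$ identity matrix with its diagonal
block in positions $i+j-1,\,i+j$ replaced by $g_v$. List the vertices as
$v_1,\dots,v_{n^2}$, taking the columns from left to right and each column from
bottom to top, and set
\[
G=G_{v_1}G_{v_2}\cdots G_{v_{n^2}}.
\]

\begin{lemma}\label{minor}
Let $I,J\subset[1,2n]$ with $|I|=|J|$. Then $\Delta_{I,J}(G)$ is the total weight
of the configurations in which $I$ is the set of labels of the occupied left and
bottom external edges, and $J$ is that of the occupied top and right ones.
\end{lemma}

\begin{proof}
By \eqref{CB},
\[
\Delta_{I,J}(G)=\sum\ \prod_{t=1}^{n^2}\Delta_{I_{t-1},I_t}(G_{v_t}),
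\]
summed over the sequences $I=I_0,I_1,\dots,I_{n^2}=J$ of sets of equal size. As
$G_{v_t}$ is block diagonal, the $t$-th factor vanishes unless $I_{t-1}$ and $I_t$
agree outside the two labels at $v_t$. If they agree, it is the minor of $g_{v_t}$
selected by $I_{t-1}$ and $I_t$ on these two labels.

Let $\Gamma_0$ be the set of left and bottom external edges, and obtain
$\Gamma_t$ from $\Gamma_{t-1}$ by trading the edges $W,S$ of $v_t$ for its edges
$N,E$. This is possible since the left and lower neighbors of $v_t$ precede it.
Each $\Gamma_t$ has one edge of each label, every edge lies in some $\Gamma_t$,
and $\Gamma_{n^2}$ is the set of top and right external edges. Now read $I_t$ as
the set of labels of the occupied edges of $\Gamma_t$. The sequences that agree as
above are then exactly the orientations of the edges, the condition
$|I_{t-1}|=|I_t|$ is the ice rule at $v_t$, and the $t$-th factor is the weight of
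$v_t$.
\end{proof}

\section{From minors to the Lambda-determinant}\label{secproof}

\subsection{Frozen corners}

Let $K=[i_0,i_1]\times[j_0,j_1]$ be a square block of vertices of the grid. We
allow the empty block, with $i_1=i_0-1$ and $j_1=j_0-1$. Let $Z_K$ be the total
weight of the 6V-DWBC configurations on $K$, equal to $1$ if $K$ is empty, and set
\[
I_K=[i_0,\,n+j_0-1],\qquad J_K=[1,j_1]\cup[n+i_1+1,\,2n].
\]
These two sets have the same size, because $K$ is square.

\begin{lemma}\label{freeze}
We have
\[
\Delta_{I_K,J_K}(G)=Z_K\prod_{i\geq i_0,\ j<j_0}\lambda_{i,j}
\prod_{i>i_1,\ j\geq j_0}\mu_{i,j}.
\]
\end{lemma}

\begin{proof}
We apply Lemma \ref{minor}. The complement of $K$ splits into four rectangles,
possibly empty, one at each corner of the grid (see Fig.~\ref{pinwheel}). The
boundary condition $(I_K,J_K)$ says precisely that their external arrows enter or
leave the grid as in the second column below.
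\[
\begin{array}{l|l|c|c}
\text{rectangle}&\text{external arrows}&\text{type}&\text{weight}\\ \hline
{[1,i_0-1]\times[1,j_1]}&\text{left and top, all leaving}&b_2&1\\
{[1,i_1]\times[j_1+1,n]}&\text{top and right, all entering}&a_2&1\\
{[i_1+1,n]\times[j_0,n]}&\text{right and bottom, all leaving}&b_1&\mu_v\\
{[i_0,n]\times[1,j_0-1]}&\text{bottom and left, all entering}&a_1&\lambda_v
\end{array}
\]
If two adjacent arrows at a vertex both enter or both leave it, the ice rule makes
each of them continue straight through the vertex. Starting at the corner of the
grid, this propagates through each rectangle, all of whose vertices thus have the
type listed. Hence the external arrows of the lines meeting $K$ are carried
unchanged up to $K$, where they form DWBC.

Conversely, any DWBC configuration on $K$ extends to the grid by prolonging the
external arrows along their lines. There is no conflict, as the two external
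arrows of a line missing $K$ have the same direction. Restriction to $K$ is
therefore a bijection, and the rectangles contribute the stated monomial.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!20] (1.6,1.6) rectangle (3.8,3.8);
\draw (0,0) rectangle (5.4,5.4);
\draw (0,3.8)--(3.8,3.8);
\draw (3.8,5.4)--(3.8,1.6);
\draw (5.4,1.6)--(1.6,1.6);
\draw (1.6,0)--(1.6,3.8);
\node at (2.7,2.7) {$K$};
\node at (1.9,4.9) {$b_2$};
\node at (1.9,4.3) {$\leftarrow\ \uparrow$};
\node at (4.6,3.8) {$a_2$};
\node at (4.6,3.2) {$\leftarrow\ \downarrow$};
\node at (3.5,1.1) {$b_1$};
\node at (3.5,0.5) {$\rightarrow\ \downarrow$};
\node at (0.8,2.2) {$a_1$};
\node at (0.8,1.6) {$\rightarrow\ \uparrow$};
\end{tikzpicture}
\caption{\small The four frozen rectangles around $K$, with the directions of
their horizontal and vertical arrows.}
\label{pinwheel}
\end{figure}

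\subsection{The condensation relation}

Write $Z$ for $Z_K$ when $K$ is the whole grid. As for matrices, lower and upper
indices on $Z$ indicate deleted rows and columns.

\begin{thm}\label{cond}
For $n\geq 2$,
\begin{equation}\label{Zrec}
Z\;Z_{1,n}^{1,n}=\mu_{n,1}\,Z_1^1\,Z_n^n+\lambda_{1,1}\,Z_1^n\,Z_n^1.
\end{equation}
\end{thm}

\begin{proof}
Let $H$ be the $(n+1)\times(n+1)$ submatrix of $G$ with rows $[1,n+1]$ and columns
$[1,n]\cup\{2n\}$. Put $P=\prod_{i=2}^n\lambda_{i,1}$ and
$Q=\prod_{j=2}^n\mu_{n,j}$. Lemma \ref{freeze} evaluates six minors of $H$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|r@{\;=\;}l}
K&I_K&J_K&\multicolumn{2}{c}{\Delta_{I_K,J_K}(G)}\\ \hline
{[1,n-1]\times[2,n]}&[1,n+1]&[1,n]\cup\{2n\}&|H|&\lambda_{1,1}PQ\,Z_n^1\\
{[2,n]\times[1,n-1]}&[2,n]&[1,n-1]&|H_{1,n+1}^{n,n+1}|&Z_1^n\\
{[2,n-1]^2}&[2,n+1]&[1,n-1]\cup\{2n\}&|H_1^n|&PQ\,Z_{1,n}^{1,n}\\
{[1,n]^2}&[1,n]&[1,n]&|H_{n+1}^{n+1}|&Z\\
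{[2,n]^2}&[2,n+1]&[1,n]&|H_1^{n+1}|&P\,Z_1^1\\
{[1,n-1]^2}&[1,n]&[1,n-1]\cup\{2n\}&|H_{n+1}^n|&\mu_{n,1}Q\,Z_n^n
\end{array}
\]
Substituting into \eqref{DJ} with $m=n+1$ and dividing by the monomial $PQ$, we
get $\lambda_{1,1}Z_n^1Z_1^n=Z_{1,n}^{1,n}Z-\mu_{n,1}Z_1^1Z_n^n$.
\end{proof}

\subsection{Specialization: proof of Theorem \ref{main}}\label{secend}

Denote the right-hand side of \eqref{formula} by $F(A;\lambda,\mu)$. It agrees
with $|A|_{\lambda,\mu}$ for $n=0,1$. Let $n\geq 2$, and assume that \eqref{rec}
meets no division by zero.

An ASM has no $-1$ on its border, so the only denominators in \eqref{Zrec} are
the $a_{i,j}$ with $1<i,j<n$. The corresponding entries of $A$ are non-zero, since
\eqref{rec} divides by them when applied to the connected $3\times3$ submatrices.
We may thus specialize \eqref{Zrec} to the entries of $A$ and to
$\lambda_{i,j}=\lambda_{j-i}$, $\mu_{i,j}=\mu_{i+j-n-1}$. Then
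$\lambda_{1,1}=\lambda_0$ and $\mu_{n,1}=\mu_0$. Renumbering the rows and columns
of each block from $1$, we find by \eqref{weights}:
\begin{align*}
Z&=F(A;\lambda,\mu), & Z_{1,n}^{1,n}&=F(A_{1,n}^{1,n};\lambda,\mu),\\
Z_1^1&=F(A_1^1;\lambda,s\mu), & Z_n^n&=F(A_n^n;\lambda,s^{-1}\mu),\\
Z_1^n&=F(A_1^n;s^{-1}\lambda,\mu), & Z_n^1&=F(A_n^1;s\lambda,\mu).
\end{align*}
By induction on $n$, the last five quantities are the five Lambda-determinants on
the right of \eqref{rec}, and $Z_{1,n}^{1,n}\neq0$ by assumption. Comparing
\eqref{Zrec} with \eqref{rec} gives $F(A;\lambda,\mu)=|A|_{\lambda,\mu}$. \qed

\section{Discussion and conclusion}\label{secdisc}

\subsection{An example and a by-product}

\begin{example}
Take $n=2$ and $A=\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)$, and
abbreviate $\nu_v=\lambda_v+\mu_v$. Rows $1,2,3$ and columns $1,2,4$ of
$G=G_{2,1}G_{1,1}G_{2,2}G_{1,2}$ form the matrix
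\[
H=\begin{pmatrix}
a&\mu_{1,1}\,b&0\\
c&\nu_{1,1}\,bc/a+\mu_{2,1}\,d&\mu_{2,1}\mu_{2,2}\\
1&\nu_{1,1}\,b/a+\nu_{2,1}\,d/c&\nu_{2,1}\mu_{2,2}/c
\end{pmatrix}.
\]
Here $P=\lambda_{2,1}$ and $Q=\mu_{2,2}$. The six minors in the proof of Theorem
\ref{cond} are, in order,
\[
\lambda_{1,1}PQ\,b,\quad c,\quad PQ,\quad \mu_{2,1}\,ad+\lambda_{1,1}\,bc,\quad
P\,d,\quad \mu_{2,1}Q\,a.
\]
\end{example}

\begin{remark}
By Lemma \ref{freeze} and Theorem \ref{main}, the Lambda-determinants of all the
connected submatrices of $A$, with their shifted parameters, are ordinary minors
of one matrix $G$, up to monomials in the parameters. In particular
$|A|_{\lambda,\mu}$ is the leading principal $n\times n$ minor of $G$. Other
determinant formulas for $|A|_{\lambda,\mu}$ appear in
\cite[Sections 4 and 5]{DF}.
\end{remark}

\subsection{Relation to earlier proofs}\label{compare}

The proof in \cite{DF} also takes a minor of a product of embedded $2\times2$
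matrices. There the factors belong to the triangles of a tiling, and the product
is rearranged by local moves that implement \eqref{tsys}. The minor is then
expanded over families of paths, the network is modified, and the families are
grouped $2^m$ at a time into ASMs with $m$ entries $-1$. Here there is one factor
per matrix entry, no factor is ever moved, and the terms of the Cauchy--Binet
expansion are already the terms of \eqref{formula}.

Robbins and Rumsey \cite{RR}, and Langer \cite{LAN} for coefficients with two
indices, allow arbitrary initial values $T_{p,q,0}$ and express the solution as a
sum over interlacing pairs of ASMs. To reach \eqref{formula} one must then sum
over the smaller ASM. We need neither the extra initial values nor the
interlacing relation.

The closest argument is Kuo's graphical condensation \cite{KUO}, applied to the
octahedron recurrence by Speyer \cite{SPE} and reviewed in connection with
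Lambda-determinants in \cite{KRR}. It deletes four boundary vertices of an Aztec
diamond, proves a three-term relation by superposing matchings in the plane, and
removes forced edges. The passage from matchings to ASMs \cite{EKLP} is a further
step. Theorem \ref{cond} is the 6V counterpart of this relation, and we claim no
novelty for the relation itself or for its site-dependent coefficients. Fulmek
\cite{FUL} and Speyer \cite{SPE2} observed that Kuo's relations follow from
Pfaffian and Pl\"ucker identities, by means of Kasteleyn's theorem. In our setting
neither a superposition of matchings nor a Kasteleyn signing is required, because
each $g_v$ acts on two consecutive coordinates.

Finally, $\det g_v=\lambda_v$ is the free fermion condition of Fan and Wu
\cite{FW}. The parametrization of such weights by $2\times2$ matrices, and the
determinantal form of the resulting partition functions, are standard; see for
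instance \cite{BBF,NAP}. Lemma \ref{minor} is an instance of this principle. What
this note adds is the remark that a single Desnanot--Jacobi identity for $G$ is
already the recursion \eqref{rec}, so that Theorem \ref{main} can be proved
without leaving the 6V model in which it is stated.

\end{document}
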